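\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\hH}{\widehat H}
\newcommand{\hG}{\widehat G}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\finpro}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Adiabatic transitions without a gap: spins coupled to free Boson reservoirs at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider slowly driven quantum systems which have no spectral gap and possibly no ground state. We prove an adiabatic theorem in which the gap hypothesis is replaced by the absence of a phase transition, in the sense of Lee and Yang. For analytic driving, the probability of absorbing a fixed amount of energy, starting from the bottom of the spectrum, is exponentially small in the inverse of the adiabatic parameter $\eps$. We verify the hypothesis for a two-level system coupled to a massless Boson reservoir at zero temperature: it holds wherever the ground state energy is locally differentiable. The coupling may have any strength and need not conserve energy. For a ferromagnet made of $N$ such systems, our bounds are uniform in $N$ and give the optimal power of $\eps$ in the dissipated energy for Ohmic and sub-Ohmic reservoirs.
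\end{abstract}

\section{Introduction}

This paper is concerned with the transitions induced by slow driving in a quantum system whose spectrum has no gap. The main example is a two-level system, or a lattice of two-level systems, in contact with bosonic reservoirs at zero temperature. The Hamiltonian varies on the time scale $1/\eps$, and the total system starts at or near the bottom of its spectrum. We ask how much energy it absorbs as $\eps\to0$ with all other parameters fixed, including the coupling to the reservoirs.

In the presence of a gap the answer is classical. The state follows the instantaneous ground state \cite{Ka}, and for analytic driving the transition probability between the times $-\infty$ and $+\infty$ is exponentially small in $1/\eps$ \cite{JP,Ne}, as in the Landau--Zener formula. There are also adiabatic theorems for gapped many-body systems which are uniform in the volume \cite{BDF,HT}. Without a gap, the general result is that of \cite{AE,Te}. It requires a smooth family of eigenprojections, gives no rate in general, and is not uniform in the volume. For a polarized spin coupled to an Ohmic reservoir, the standard model of quantum dissipation \cite{Le}, it does not apply, since the Hamiltonian has no ground state \cite{Sp,AHH}.

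Joye, Merkli and Spehner \cite{JMS} analysed a driven two-level system with an energy conserving coupling whose strength tends to zero with $\eps$. They found the leading correction to the transition probability caused by the reservoir. At zero temperature this correction vanishes for upward transitions, whereas dephasing Lindbladians predict a probability of order $\eps$ in both directions \cite{AFGG,FH}. This leaves open the true size of the upward transitions, and in particular whether their exponential smallness survives the coupling. In the physics literature, the exact solution of the linear sweep \cite{WS} suggests that it does. The driven Wigner--Weisskopf model, which contains at most one boson, is treated at weak coupling in \cite{JM}.

We show that exponential smallness survives in great generality, and that the gap is not what is responsible for it. Our first result is an abstract adiabatic theorem. Its only spectral hypothesis is that, for slightly complex values of the parameters, the spectrum stays to the right of the analytically continued ground state energy. Our second result verifies this hypothesis for a two-level system coupled to a reservoir, at any coupling strength and everywhere outside the closure of the localized phase. Our third result treats the dissipative quantum Ising model with $N$ spins. If the spectral density of the reservoirs behaves like $\omega^m$ with $0<m\le1$, the dissipated energy per spin is at most $\eps^{m-o(1)}$, uniformly in $N$, and the exponent $m$ is optimal.

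The proofs do not expand the real time dynamics. We move the time contour to a descending path in the complex plane, as Joye and Pfister \cite{JP} did for gapped systems. The new step is to bound the propagator along this path by complex interpolation \cite{St} between two situations: real parameters, where self-adjointness is enough, and imaginary time, where the tools of statistical mechanics are available. A different Wick rotation, performed order by order in a weak driving term, was used in \cite{GLMP} for lattice fermions. Let us also mention \cite{RT,BGLW}, where the Lee--Yang property of finite spin systems is shown to imply a spectral gap. The models considered here have none. Our imaginary time estimates use ideas of Lebowitz and Penrose \cite{LP} and of Hutchcroft \cite{Hu}, as indicated in Section \ref{sec-zeros}.

\section{Model and main results}

\subsection{The model}

Let $H_0\ge0$ be self-adjoint on a Hilbert space $\mathcal H$. Let $V(p)$ be an entire function of $p\in\C^n$ with values in the bounded operators from $D(H_0^{1/2})$ to $\mathcal H$, symmetric for $p\in\R^n$. We set
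\begin{equation}
H(p)=H_0+V(p),\qquad E(p)=\inf\spec H(p),\qquad \hH(p)=H(p)-E(p),
\end{equation}
the last two for real $p$. The same letters denote holomorphic extensions of $E$ and $\hH$ when these exist. We do not assume that $E(p)$ is an eigenvalue. The norm on $\C^n$ is the maximum norm, and $\mathcal B(p,\rho)\subset\C^n$ is the open ball.

In our examples, a reservoir has the Fock space over $L^2(\R^3)$ as its Hilbert space, with vacuum $\chi$, Hamiltonian $H_R={\rm d}\Gamma(\omega)$, $\omega(k)=|k|$, and field operator $\phi=a(g)+a^*(g)$, $g\in L^2(\R^3)$. The \emph{two-level system} is given by
\begin{equation}\label{model1}
H(p)=H_S+\lambda B\otimes\phi+H_R,\qquad p=(H_S,B,\lambda)\in\R^9,
\end{equation}
where $H_S$ and $B$ are Hermitian $2\times2$ matrices. The case $[H_S,B]=0$ is the model of \cite{JMS}. The \emph{dissipative Ising model} consists of $N\ge1$ spins, each with its own copy of the reservoir:
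\begin{equation}\label{model2}
H(p)=\sum_{i=1}^N\big(-\Delta\sigma^x_i-h\sigma^z_i+\lambda\sigma^z_i\phi_i+H_{R,i}\big)-\frac J2\sum_{i,j}a_{ij}\sigma_i^z\sigma_j^z .
\end{equation}
Here $p=(\Delta,h,\lambda,J)$, and we write $\mathcal P=\{p\in\R^4:\Delta,\lambda,J\ge0\}$. The fixed matrix $(a_{ij})$ is symmetric, with $a_{ij}\ge0$, $a_{ii}=0$ and $\sum_ja_{ij}\le1$. It is invariant under a transitive group of permutations of the sites. For $N=1$, \eqref{model2} is the usual spin-boson Hamiltonian.

\subsection{Adiabatic transition probability}

Given a real curve $p(t)$, let $U_\eps(t,s)$ be the unitary propagator of
\begin{equation}\label{schr}
i\eps\,\partial_t\psi(t)=H(p(t))\psi(t).
\end{equation}
We consider two kinds of driving.
\begin{itemize}
\item[(A.1)] \emph{Smooth driving:} $p\in C^2([0,1];\R^n)$.
\item[(A.2)] \emph{Analytic driving:} $p:\R\to\R^n$ extends holomorphically to a strip around $\R$, where $|p'(z)|\le C(1+|\re z|)^{-d}$ for some $d>1$.
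\end{itemize}
Under (A.1), for a unit vector $\psi(0)\in D(H_0)$, we study the excess energy
\begin{equation}
W(t)=\langle\psi(t),\hH(p(t))\psi(t)\rangle\ge0 .
\end{equation}
Under (A.2) the limits $p_\pm=p(\pm\infty)$ exist. For $w_0,w\ge0$ we define
\begin{equation}
\mathsf P_\eps(w_0\to w)=\limsup_{t\to\infty}\big\|1\big(\hH(p_+)\ge w\big)\,U_\eps(t,-t)\,1\big(\hH(p_-)\le w_0\big)\big\|^2 .
\end{equation}
This is the largest probability of ending with excess energy at least $w$ when starting with excess energy at most $w_0$.

\subsection{Reservoir autocorrelation function}

We only need the autocorrelation function at imaginary times,
\begin{equation}
\gamma(\tau)=\langle g,e^{-|\tau|\omega}g\rangle=\int_0^\infty e^{-|\tau|\omega}\mathcal J(\omega)\,d\omega,\qquad
\mathcal J(\omega)=\omega^2\int_{S^2}|g(\omega,\sigma)|^2d^2\sigma .
\end{equation}
\begin{itemize}
\item[(A.3)] There is $m>0$ such that $\mathcal J(\omega)\le C\omega^m$ for $0<\omega\le1$.
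\end{itemize}
It follows that $0\le\gamma(\tau)\le C(1+|\tau|)^{-1-m}$ and $\Lambda\equiv\|g/\sqrt\omega\|^2<\infty$, so \eqref{model1} and \eqref{model2} fit the abstract setting. The sub-Ohmic ($m<1$), Ohmic ($m=1$) and super-Ohmic ($m>1$) regimes are all allowed, and $g$ need not be smooth.

\subsection{Regular points and phase transitions}

We call $p\in\R^n$ \emph{regular} if $E$ extends holomorphically to a complex neighbourhood of $p$ and, for all $q$ in this neighbourhood,
\begin{equation}\label{regular}
\spec\big(H(q)-E(q)\big)\subset\{z\in\C:\re z\ge0\}.
\end{equation}
This holds if $E(p)$ is a simple isolated eigenvalue. It also allows continuous spectrum down to $E(p)$, provided this spectrum does not overtake $E$ at nearby complex parameters. It is a zero temperature form of the absence of Lee--Yang zeros.

For the model \eqref{model2}, we fix a sequence of pairs $(N,(a_{ij}))$ along which $e(p)=\lim E(p)/N$ exists on $\mathcal P$. The main examples are a constant sequence, which describes a single finite system, and growing tori in $\mathbb Z^d$ with nearest neighbour interactions. The \emph{critical set} is
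\begin{equation}
\mathcal C=\text{closure of }\{p\in\mathcal P:\ h=0\text{ and $e$ is not differentiable in $h$ at $p$}\}.
\end{equation}
In other words, $\mathcal C$ is the closure of the region of spontaneous magnetization.

\subsection{Main results}

\begin{thm}\label{thm1}
Suppose that every point of the closure of the curve $p(\cdot)$ is regular. Then there are $c,C>0$ and a function $r(\eps)$, tending to $0$ as $\eps\to0$, such that the following holds.
\begin{itemize}
\item[(i)] Under (A.1), for all initial states and all $t\in[0,1]$,
\begin{equation}\label{main1}
W(t)\le C\big(W(0)+r(\eps)\big).
\end{equation}
\item[(ii)] Under (A.2), for all $w_0,w\ge0$,
\begin{equation}\label{main2}
\mathsf P_\eps(w_0\to w)\le\exp\Big\{-\frac c\eps\Big(w-Cw_0-Cr(\eps)\Big)\Big\}.
\end{equation}
\end{itemize}
\end{thm}

\begin{thm}\label{thm2}
Consider the two-level system \eqref{model1} and assume (A.3). A point $(H_S,B,\lambda)$, with $B$ not a multiple of the identity, is regular if and only if $E$ is differentiable in a real neighbourhood of it. Hence \eqref{main1} and \eqref{main2} hold for every curve, smooth or analytic respectively, whose closure consists of such points.
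\end{thm}

\begin{thm}\label{thm3}
Consider the model \eqref{model2}, assume (A.3), and let $0<\kappa<\min\{m,1\}$. Suppose that the closure of the curve lies in $\mathcal P\setminus\mathcal C$. Then the following holds for all but finitely many members of the sequence and all $\eps\in(0,1]$, with $c$ and $C$ independent of $N$.
\begin{itemize}
\item[(i)] The bounds \eqref{main1} under (A.1) and \eqref{main2} under (A.2) hold with
$$r(\eps)=N\eps^\kappa .$$
\item[(ii)] Under (A.1), the magnetization follows its ground state value $\mathsf m(t)=-\partial_hE(p(t))/N$:
$$\Big|\frac1N\sum_i\langle\psi(t),\sigma_i^z\psi(t)\rangle-\mathsf m(t)\Big|^2\le C\Big(\frac{W(0)}N+\eps^\kappa\Big).$$
\item[(iii)] Assume (A.1), $m\le1$, and $\mathcal J(\omega)/\omega^m\to\gamma_0>0$ as $\omega\to0$. For a fixed system and initial states with $W(0)=o(\eps^m)$,
\begin{equation}\label{main3}
\liminf_{\eps\to0}\frac{W(1)}{N\eps^m}\ge\gamma_0\int_0^\infty k^{m-1}\Big|\int_0^1e^{ikt}\,(\lambda\mathsf m)'(t)\,dt\Big|^2dk .
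\end{equation}
Consequently $W(1)=N\eps^{m+o(1)}$, unless $\lambda(t)\mathsf m(t)$ is constant.
\end{itemize}
\end{thm}

\begin{rmk}\rm
The condition in Theorem \ref{thm2} can be made explicit. In a suitable basis, $\lambda B=\mu+\lambda_1\sigma^z$ and $H_S={\rm const}-h\sigma^z-\Delta\sigma^x$ with $\lambda_1,\Delta\ge0$. The proof shows that the point is regular unless the renormalized bias $h+2\Lambda\mu\lambda_1$ vanishes and $(\Delta,0,\lambda_1)$ lies in the critical set of the spin-boson model. For $\Delta>0$ this set is known to be empty if $m>1$. For Ohmic and sub-Ohmic reservoirs it contains the large values of $\lambda_1$ (the localized phase) but not the small ones. See \cite{SD,Sp,HHS,BHKP}; these facts are not used below. Thus the Landau--Zener sweep $H_S(t)=-\tanh(t)\sigma^z-\Delta\sigma^x$, $B=\sigma^z$, has exponentially small transitions throughout the interior of the delocalized phase.
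\end{rmk}

\begin{rmk}\rm
In the model of \cite{JMS}, $H_S(t)$ and $B(t)$ have common eigenvectors $\psi_j(t)$, with eigenvalues $e_j(t)$ and $b_j(t)$. If $b_1\ne b_2$, regularity means that the levels $E_j=e_j-\Lambda\lambda^2b_j^2$ do not cross, say $E_1<E_2$. Suppose $\lambda b_1=0$ at $t=-\infty$, so that $\psi_1\otimes\chi$ is the initial ground state. Since the projection onto $\psi_2$ is bounded by $1(\hH\ge E_2-E_1)$, \eqref{main2} shows that the final probability of the upper level is at most $e^{-c'/\eps}$ for small $\eps$. In the scattering regime, the upward transitions therefore vanish to all orders in $\eps$, at any fixed coupling.
\end{rmk}

\begin{rmk}\rm
Analyticity of $E$ alone is not enough in Theorem \ref{thm1}. For the multiplication operator $H(p)=x^2+px$ on $L^2(\R)$ one has $E(p)=-p^2/4$, but $x$ is conserved and \eqref{main1} fails. We also note three limits of our results. They concern reservoirs at zero temperature. We do not compute the optimal rate $c$. Finally, we expect \eqref{main3} to be an asymptotic equality, but we prove that it is sharp only at the level of the exponent.
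\end{rmk}

\subsection{Organization of the paper}

Section \ref{sec-rot} derives real time estimates from imaginary time estimates. Its main result, Proposition \ref{prop-real}, yields Theorem \ref{thm1}. In Section \ref{sec-zeros} we show that the partition function of \eqref{model2} has no zeros for time dependent complex parameters near a non-critical point (Proposition \ref{prop-zero}). Section \ref{sec-eucl} turns this into a bound on the imaginary time propagator (Proposition \ref{prop-norm}). Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{sec-end}.

\section{From imaginary to real time}\label{sec-rot}

\subsection{Propagators in complex time}

For $\re v>0$ and a piecewise continuous $q:[0,1]\to\C^n$, let $G(v,q)$ be the propagator from $x=0$ to $x=1$ of $\partial_x\psi=-vH(q(x))\psi$, defined by its Dyson series in $V$. We have $\|V(q)e^{-xvH_0}\|\le C(1+(x\re v)^{-1/2})$. Hence the series converges in norm, $G$ is holomorphic in $(v,q)$, and
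\begin{equation}\label{crude}
\|G(v,q)\|\le Ce^{C|v|}
\end{equation}
for $q$ in a bounded set and $|\arg v|$ bounded away from $\pi/2$. Let $\hG(v,q)=e^{v\int_0^1E(q(x))dx}G(v,q)$ be the propagator associated with $\hH$.

If $H$ is compressed to the range of $1(H_0\le l)$, it becomes bounded. As $l\to\infty$, the corresponding propagators converge strongly to $G$, by dominated convergence in the Dyson series, and to $U_\eps$, by Duhamel's formula. The following facts therefore carry over from the bounded case.
\begin{itemize}
\item[(a)] The composition law and Duhamel's formula hold. For $T>0$, $G(T,q)^*=G(T,\overline{q(1-\cdot)})$.
\item[(b)] If $q$ is real, then $\hH(q(x))\ge0$ and so $\|\hG(v,q)\|\le1$.
\item[(c)] Under (A.2), the propagator of \eqref{schr} along a polygonal path in the strip depends only on the endpoints, if each side of the path is real or has strictly decreasing imaginary part.
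\end{itemize}

Let $\rho>0$ and $A,\eta\ge0$. We call $p\in\R^n$ \emph{$(\rho,A,\eta)$-stable} if $E$ extends holomorphically to $\mathcal B(p,\rho)$ and
\begin{equation}\label{stable}
\|\hG(T,q)\|\le e^{A+\eta T}
\end{equation}
for all $T>0$ and all $q:[0,1]\to\mathcal B(p,\rho)$ with Lipschitz constant at most $\rho$. This condition involves imaginary time only.

\begin{prop}\label{prop-real}
If every point of the closure of the curve is $(\rho,A,\eta)$-stable, then \eqref{main1} under (A.1) and \eqref{main2} under (A.2) hold with
$$r(\eps)=\eta+\eps A .$$
The constants $c$ and $C$ depend only on $\rho$ and on the curve, and not on $H_0$, $V$, $A$ or $\eta$.
\end{prop}

\subsection{Rotation of the time axis}

The next lemma is the key step. It bounds the propagator in a direction arbitrarily close to real time, provided the imaginary part of the parameters is proportional to the remaining angle.

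\begin{lem}\label{lem-rot}
Let $p$ be $(\rho,A,\eta)$-stable. Let $q_1,q_2\in C^1([0,1];\R^n)$ satisfy $|q_1-p|,|q_1'|\le\rho/4$ and $|q_2|,|q_2'|\le\rho/12$. Then for $0<k\le1$ and $T>0$,
\begin{equation}
\big\|\hG\big((i+k)T,\;q_1+ikq_2\big)\big\|\le e^{k(A+\eta T)} .
\end{equation}
\end{lem}

\Proof Put $\theta=\arctan k$, $a=(\pi-2\theta)/(\pi-\theta)\in(0,1)$ and $T'=|i+k|T\le\sqrt2\,T$. For $u\neq0$ in the quadrant $0\le\arg u\le\pi/2$, define
$$
q_u=q_1-\frac{k}{\tan(\theta/4)}\,\frac{u-i}{u+i}\,q_2,\qquad F(u)=\hG(T'u^a,q_u).
$$
We have $|u-i|\le|u+i|$ and $\tan(\theta/4)\ge\pi k/16>k/6$. Hence $|q_u-p|$ and $|q_u'|$ are at most $3\rho/4$. The function $F$ is holomorphic in the quadrant and continuous up to its boundary rays, and $\|F(u)\|\le Ce^{C|u|}$ by \eqref{crude}.

On the imaginary axis $q_u$ is real, so $\|F(u)\|\le1$ by (b). On the real axis, $\log\|F(u)\|\le A+\eta T'u^a$ by \eqref{stable}. With $\varphi=\pi/2-\arg u$, these boundary bounds are the boundary values of the harmonic function
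$$
\frac{2\varphi}\pi A+\eta T'|u|^a\,\frac{\sin(a\varphi)}{\sin(a\pi/2)} .
$$
By the Phragm\'en--Lindel\"of principle, this function bounds $\log\|F\|$ in the whole quadrant. At $u=ie^{-i\theta/2}$ we have $T'u^a=(i+k)T$, $q_u=q_1+ikq_2$ and $\varphi=\theta/2\le k/2$. Since $\sin(a\pi/2)\ge a$, the bound there is at most $k(A+\eta T)$. \finpro

\subsection{Proof of Proposition \ref{prop-real}}

Replacing $H$ by $\hH$ in \eqref{schr} changes $U_\eps$ by a phase only, and we do so.

\medskip\noindent{\bf Analytic driving.} Rescale time by a small factor $\ell$, depending only on $\rho$ and the curve, so that \eqref{schr} reads $i\partial_z\psi=T\hH(p(z))\psi$ with $T=\ell/\eps$. By (A.2) and Cauchy's estimates, we can arrange that $p$ is holomorphic for $|\im z|\le1$ and that
$$
b_j=\sup\{|p'(z)|+|p''(z)|:\ j\le\re z\le j+1,\ |\im z|\le1\},\qquad j\in\mathbb Z,
$$
satisfies $b_j\le\rho/100$ and $\sum_jb_j<\infty$. The local extensions of $E$ agree on overlaps, so $E(p(z))$ is holomorphic in the strip. Define
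$$
c_j=24b_j/\rho+2^{-|j|-2}\le\tfrac12,\qquad y_j=\prod_{l<j}(1-c_l),\qquad k_j=y_j-y_{j+1}=c_jy_j .
$$
The heights $y_j$ decrease strictly from $y_-=1$ at $j=-\infty$ to a limit $y_+>0$ at $j=+\infty$.

Consider the polygon with vertices $j+iy_j$. On its side $z(x)=j+x+i(y_j-k_jx)$, the propagator is $\hG((i+k_j)T,q)$ with $q(x)=p(z(x))$. Since $p$ and $p'$ are real on $\R$,
$$
|\re q-p(j)|,\ |\re q'|\le2b_j,\qquad |\im q|,\ |\im q'|\le2y_jb_j\le k_j\rho/12 .
$$
Lemma \ref{lem-rot} bounds this propagator by $e^{k_j(A+\eta T)}$, and likewise the propagator along any part of the side. As $\sum_jk_j\le1$, the propagator $G_t$ along the part of the polygon above $[-t,t]$ satisfies
$$\|G_t\|\le e^{A+\eta T}.$$

Let $D_t^\pm$ be the propagators along the vertical segments going down from the polygon to $\pm t$. By (c),
$$U_\eps(t,-t)D_t^-=D_t^+G_t .$$
As $t\to\infty$, $D_t^\pm\to e^{-Ty_\pm\hH(p_\pm)}$ in norm. Multiply on the left by $1(\hH(p_+)\ge w)$ and on the right by the bounded operator $e^{T\hH(p_-)}1(\hH(p_-)\le w_0)$. This gives
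$$
\mathsf P_\eps(w_0\to w)^{1/2}\le\exp\{-Ty_+w+Tw_0+A+\eta T\},
$$
which is \eqref{main2}.

\medskip\noindent{\bf Smooth driving.} Here we use Lemma \ref{lem-rot} to first order in $k$. Let $K>\sup(|p'|+|p''|)$ and consider a subinterval of $[0,1]$ of length $\ell\le\rho/(24K)$. Parametrize it by $x\in[0,1]$, and put $T=\ell/\eps$ and $Y=\rho/(12K\ell)\ge2$. In the variable $x$ we have $|p'|+|p''|\le K\ell$. So the lemma applies to
$$q_1(x)=p(x),\qquad q_2(x)=(Y-x)p'(x).$$
Let $G_k(1,x)$ be the corresponding propagator from $x$ to $1$. The lemma, applied on $[x,1]$, bounds its norm by $e^{k(A+\eta T)}$. As an operator from $D(H_0)$ to $\mathcal H$, its generator is
$$
(i+k)T\hH(q_1+ikq_2)=iT\hH(p(x))-kT\,\partial_x\big[(Y-x)\hH(p(x))\big]+O(k^2).
$$
By Duhamel's formula on $D(H_0)$ and density, $G_k(1,x)$ converges strongly to the unitary propagator $U(1,x)$ as $k\to0$. Using Duhamel's formula again,
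$$
G_k(1,0)\psi(0)=\psi(1)+kT\int_0^1U(1,x)\,\partial_x\big[(Y-x)\hH(p(x))\big]\psi(x)\,dx+o(k).
$$
Take the scalar product with $\psi(1)$ and use $W'=\langle\psi,(\partial_x\hH)\psi\rangle$. We obtain
$$
1+kT\big[(Y-1)W|_{x=1}-YW|_{x=0}\big]+o(k)\le e^{k(A+\eta T)} .
$$
Letting $k\to0$ and dividing by $Y-1\ge Y/2$ gives
$$W|_{x=1}\le2W|_{x=0}+\eta+24K\eps A/\rho .$$
At most $1+24K/\rho$ such subintervals cover $[0,t]$, and \eqref{main1} follows. \finpro

\subsection{Proof of Theorem \ref{thm1}}

By compactness there is $\rho>0$ such that \eqref{regular} holds on the closed complex $2\rho$-neighbourhood $\mathcal N$ of the curve. The semigroups $e^{-\tau\hH(q)}$ are analytic, so their growth bound equals their spectral bound. Thus $\lim_{\tau\to\infty}\tau^{-1}\log\|e^{-\tau\hH(q)}\|\le0$ for $q\in\mathcal N$.

Fix $\eta>0$. For each $q\in\mathcal N$ there is a $\tau$ with $\|e^{-\tau\hH(q)}\|<e^{\eta\tau/4}$, and this inequality persists near $q$. Compactness and the semigroup law give $\|e^{-\tau\hH(q)}\|\le C_\eta e^{\eta\tau/4}$ for all $\tau\ge0$ and $q\in\mathcal N$. Choose $\tau_0>0$ such that the right side is at most $e^{\eta\tau_0/2}$ at $\tau=\tau_0$.

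Now let $q(\cdot)$ be as in \eqref{stable}. On an interval of length $\tau_0/T$ it varies by at most $\rho\tau_0/T$. If $T$ is large, uniform continuity of $\hG(\tau_0,\cdot)$ shows that the propagator over such an interval has norm at most $e^{\eta\tau_0}$. We multiply these bounds, and use \eqref{crude} for the leftover interval and for bounded $T$. This proves \eqref{stable} with some $A=A(\eta)$.

Since $\rho$ does not depend on $\eta$, Proposition \ref{prop-real} gives the theorem with $r(\eps)=\inf_{\eta>0}(\eta+\eps A(\eta))$. \finpro

\section{Zeros of the partition function}\label{sec-zeros}

\subsection{Ising representation}

We enlarge the model \eqref{model2} by allowing site dependent fields $h_i$ and by adding the term $\mu\sum_i\phi_i$. The parameters are now $(\Delta,h_1,\dots,h_N,\lambda,J,\mu)$. Throughout Sections \ref{sec-zeros} and \ref{sec-eucl} we fix $p\in\mathcal P\setminus\mathcal C$, with $h_i=h$ and $\mu=0$. By the symmetry $(\sigma^z,\phi)\to(-\sigma^z,-\phi)$ we may assume $h\ge0$.

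A \emph{profile} is a piecewise continuous function $q(\tau)$ on an interval $I$, with values in the complex parameters. Profiles carry the supremum norm. We call $q$ \emph{positive} if all components of $q(\tau)-p$ are real and nonnegative. Constants do not depend on $N$, $I$ or $q$, and we freely discard finitely many members of the sequence.

Let $G_I(q)$ be the propagator of $\partial_\tau\psi=-H(q(\tau))\psi$ across $I$. Let $\Omega$ be the product of the vacua and of the spin vectors $(1,1)/\sqrt2$. The Dyson series and Wick's theorem give the standard representation \cite{SD,HHS} of $Z_I(q)=\langle\Omega,G_I(q)\Omega\rangle$:
\begin{align}\label{ising}
Z_I(q)=2^{-N}\!\int d\sigma\prod_{\text{jumps}}\Delta(\tau)\,\exp\Big\{&\int_I\Big(\sum_ih_i\sigma_i+\frac J2\sum_{i,j}a_{ij}\sigma_i\sigma_j\Big)d\tau\\
&+\frac12\sum_i\iint_{I^2}\gamma(\tau-\tau')\,b_i(\tau)b_i(\tau')\,d\tau\,d\tau'\Big\}.\nonumber
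\end{align}
Here $\sigma_i:I\to\{\pm1\}$ and $b_i=\lambda\sigma_i+\mu$. The symbol $\int d\sigma$ sums over initial values and numbers of jumps, and integrates over the ordered jump times. For $|I|\ge1$ and bounded profiles,
\begin{equation}\label{Zcrude}
|Z_I(q)|\le e^{CN|I|},\qquad\text{and}\qquad Z_I(q)\ge e^{-CN|I|}\ \text{ if $q$ is positive.}
\end{equation}
For a real constant profile with $\Delta\ge0$, the semigroup preserves positivity in the Schr\"odinger representation, where $\Omega$ is strictly positive. Hence
\begin{equation}\label{PF}
E(q)=-\lim_{L\to\infty}L^{-1}\log Z_{[0,L]}(q).
\end{equation}

For positive $q$, \eqref{ising} is, up to normalization, the limit as $\delta\to0$ of ferromagnetic Ising models \cite{SD,BHKP}. Their vertices are the pairs $v=(i,\tau)$, with $\tau$ in a grid of mesh $\delta$. Consecutive vertices on a time line are joined by \emph{strong} edges, with couplings $K_e$ given by $e^{-2K_e}=\delta\Delta(\tau)$. The remaining \emph{weak} edges have couplings $\delta J(\tau)a_{ij}$ and $\delta^2\lambda(\tau)\lambda(\tau')\gamma(\tau-\tau')$, so that
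\begin{equation}\label{weak}
\sum_{\text{weak }e\ni v}K_e\le C\delta .
\end{equation}
The parameter $\mu$ contributes a constant factor and a nonnegative field of size $O(\sup\mu)$. In particular, Griffiths' inequalities hold for positive profiles.

\begin{prop}\label{prop-zero}
There is $r>0$ such that $Z_I(q)\ne0$ whenever $|I|\ge1$ and $|q-p|<r$. Moreover, the branch $f_I=\log Z_I$ which is real at $p$ satisfies $|f_I(q)|\le CN|I|$.
\end{prop}

We first treat large fields with all parameters complex. Then we treat small complex fields with the other parameters real. The Lee--Yang theorem connects the two regions.

\subsection{Large fields}

Let $q_\zeta$ be the profile obtained from $q$ by adding $\zeta\in\C$ to every $h_i$.

\begin{lem}\label{lem-large}
There is $\zeta_1>0$ such that for $|I|\ge1$, $|q-p|<1$ and $|\zeta-\zeta_1|<1$, the function $Z_I(q_\zeta)$ has a logarithm which is holomorphic in $(q,\zeta)$ and bounded by $CN|I|$.
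\end{lem}

\Proof We use the cluster expansion in the form of \cite[Theorem 2.1]{PU}. Consider a gas with complex activity measure $\mathfrak z$ and pair factors $1+\mathfrak f(X,Y)$. Suppose that there are functions $\mathfrak a,\mathfrak b\ge0$ with
$$
\prod_{k<l}|1+\mathfrak f(X_k,X_l)|\le\prod_ke^{\mathfrak b(X_k)},\qquad \int|\mathfrak f(X,Y)|\,e^{\mathfrak a(Y)+2\mathfrak b(Y)}\,d|\mathfrak z|(Y)\le\mathfrak a(X),
$$
and that $\int e^{\mathfrak a+2\mathfrak b}d|\mathfrak z|$ is finite. Then the series for the logarithm of the partition function converges absolutely and is bounded by this last integral.

Factor out of \eqref{ising} the weight of the path $\sigma\equiv1$. Take as particles $X=(i,[\tau,\tau'])$ the maximal intervals on which $\sigma_i=-1$. Their activity is $e^{-2\zeta|X|+O(|X|)}$ times a measure for each endpoint, namely $\Delta(\tau)d\tau$ plus unit masses at the two ends of $I$. The pair factor is $0$ for intersecting intervals at the same site. Otherwise, for $X$ at site $i$ and $Y$ at site $j$, it is $e^{u(X,Y)}$ with
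$$
|u(X,Y)|\le C\Big(\delta_{ij}\int_X\!\int_Y\gamma(\tau-\tau')\,d\tau\,d\tau'+a_{ij}|X\cap Y|\Big).
$$
The sum of $|u(X,Y)|$ over any compatible family of particles $Y$ is at most $C_0|X|$. So we may take $\mathfrak b(X)=C_0|X|$, and $|e^u-1|\le|u|e^{C_0|Y|}$.

Put $\mathfrak a(X)=1+|X|$. Under $e^{\mathfrak a+3\mathfrak b}|\mathfrak z|$, the mass of the particles at a given site which meet a given unit interval tends to $0$ as $\zeta_1\to\infty$, uniformly for $|I|\ge1$. The left side of the second condition is at most this mass times $C(1+|X|)$. The condition therefore holds for large $\zeta_1$, and $\int e^{\mathfrak a+2\mathfrak b}d|\mathfrak z|\le CN|I|$. \finpro

\subsection{Small fields}

The next lemma is the only place where we use that $p\notin\mathcal C$.

\begin{lem}\label{lem-small}
Suppose $h=0$ at $p$. There are $r_1,\alpha>0$ such that $Z_I(q_\zeta)\neq0$ for all $|I|\ge1$, all positive $q$ with $|q-p|<r_1$, and all $|\zeta|<\alpha/2$.
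\end{lem}

\Proof We work on the lattice, with $\delta$ small depending on $N$ and $I$. For a set $D$ of vertices we write $|D|=\delta\cdot\#D$. Let $\PP_s$ be the random-cluster measure with weights
$$2^{\#\text{clusters}}\prod_{e\text{ open}}e^s\big(e^{2K_e}-1\big),$$
and let $\mathcal K_v$ be the cluster of $v$. Then $\PP_0$ represents our Ising model with the fields removed. We use the FKG inequality, monotonicity in the edge weights and the domain Markov property, see \cite{Gr}. The proof has four steps.

\medskip\noindent{\bf STEP 1.} \emph{There are $s_0,r_1\in(0,1)$ such that for every $\theta>0$ there is $\ell_0$ with}
\begin{equation}\label{S0}
S(\ell_0,s_0)\le\theta\ell_0,\qquad\text{\emph{where}}\quad S(\ell,s)=\max_v\EE_s\min\{|\mathcal K_v|,\ell\}.
\end{equation}
Points with $h=\Delta=0$ belong to $\mathcal C$, so $\Delta>0$ at $p$. Since $\mathcal C$ is closed, there is $p'=(\Delta',0,\lambda',J')\notin\mathcal C$ with $0<\Delta'<\Delta$, $\lambda'>\lambda$ and $J'>J$. Choose $s_0$ and $r_1$ such that
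$$e^{s_0}\Delta'\le\Delta,\qquad e^{s_0}(\lambda+r_1)^2\le\lambda'^2,\qquad e^{s_0}(J+r_1)\le J' .$$
Then $\PP_{s_0}$ is dominated by the random-cluster measure $\PP'$ of the constant profile $p'$.

Add a field $x>0$ to $p'$. The product $\Pi=\prod_{\mathcal K}\cosh(x|\mathcal K|)$ over all clusters is increasing, so FKG gives
$$
\langle\sigma_v\rangle_{p'_x}=\frac{\EE'[\Pi\tanh(x|\mathcal K_v|)]}{\EE'[\Pi]}\ge\EE'\tanh(x|\mathcal K_v|)\ge\tfrac12\EE'\min\{x|\mathcal K_v|,1\}.
$$
By Griffiths' inequality the left side is at most $M+o(1)$ as $\delta\to0$, uniformly in $v$, where $M$ is the continuum magnetization at the centre of an interval of length $2|I|$. Griffiths' inequality, transitivity and convexity in $x$ give
$$
xN(L-2|I|)M\le x\,\partial_x\log Z_{[0,L]}(p'_x)\le\log Z_{[0,L]}(p'_{2x})-\log Z_{[0,L]}(p').
$$
By \eqref{PF}, $M\le(E(p')-E(p'_{2x}))/(Nx)$. Along the sequence this tends to $(e(p')-e(p'_{2x}))/x$. The latter tends to $0$ with $x$, because $e$ is even in $h$ and differentiable in $h$ at $p'$. So \eqref{S0} holds with $\ell_0=1/x$ and $x$ small.

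\medskip\noindent{\bf STEP 2.} \emph{The size $|\mathcal K_v|$ has an exponential tail under $\PP_0$.}

We follow the argument of Hutchcroft \cite{Hu}, keeping the constants independent of $\delta$. It rests on the OSSS inequality for monotonic measures on $\{0,1\}^{\mathcal E}$ (\cite{DRT}, in the form of \cite[Section 2]{Hu}). Let $X$ be the indicator of an increasing event, and $X'$ the indicator of an event determined by an algorithm which reveals the coordinate $o_e$ with probability $\pi_e$. Then
$${\rm Cov}(X,X')\le\sum_e\pi_e\,{\rm Cov}(X,o_e).$$

Mark each vertex independently with probability $1-e^{-\delta/\ell}$. Let $X$ indicate that $|\mathcal K_v|\ge\ell$, and $X'$ that $\mathcal K_v$ contains a marked vertex. Reveal all marks and then explore the clusters of the marked vertices. Each edge is revealed with probability at most $2S(\ell,s)/\ell$, and the marks are uncorrelated with $X$. Moreover ${\rm Cov}(X,X')\ge(1-e^{-1}-S(\ell,s)/\ell)\,\EE_sX$. Since $\partial_s\EE_sX=\sum_e{\rm Cov}(X,o_e)$, we get
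$$
\partial_s\log\PP_s(|\mathcal K_v|\ge\ell)\ge\frac{\ell}{4S(\ell,s)}-\frac12 .
$$
As $S$ increases with $s$, integration yields, for $0\le s'<s\le s_0$,
\begin{equation}\label{tail}
\PP_{s'}(|\mathcal K_v|\ge\ell)\le2\exp\Big\{-\frac{(s-s')\ell}{4S(\ell,s)}\Big\}.
\end{equation}

Fix $\theta\le1/2$ so small that $\sum_{j\ge0}2\cdot4^{j+1}e^{-2^js_0/(32\theta)}\le\theta$, and take $\ell_0$ from Step 1. Put $\ell_j=4^j\ell_0$, $s_j=s_0(1+2^{-j})/2$ and $S_j=S(\ell_j,s_j)$. If $S_j\le2\theta\ell_0$, then by \eqref{tail}
$$
S_{j+1}\le S_j+\ell_{j+1}\max_v\PP_{s_{j+1}}(|\mathcal K_v|\ge\ell_j)\le S_j+2\cdot4^{j+1}\ell_0\,e^{-2^js_0/(32\theta)} .
$$
By induction $S_j\le2\theta\ell_0$ for all $j$. Hence $S(\ell,s_0/2)\le\ell_0$ for all $\ell$, and \eqref{tail} gives
$$\PP_0(|\mathcal K_v|\ge\ell)\le2e^{-s_0\ell/(8\ell_0)} .$$

\medskip\noindent{\bf STEP 3.} Divide each time line into \emph{blocks} of length between $1/3$ and $1$, and let $\|D\|$ be the number of blocks which meet $D$. \emph{There is $b\in(0,1]$ such that the union $D$ of the clusters meeting any given block satisfies}
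\begin{equation}\label{block}
\EE_0\,e^{2b\|D\|}\le C .
\end{equation}
Explore $\mathcal K_v$ one edge at a time, and let $n$ be the number of open weak edges found. A weak edge is open with conditional probability at most $2K_e$. So for $0<x\le1$ the product of $e^{xo_e-4xK_e}$ over the weak edges revealed so far is a supermartingale. With \eqref{weak} this gives $\EE_0e^{xn-Cx|\mathcal K_v|}\le1$. By Step 2 and the Cauchy--Schwarz inequality, $n$ has a bounded exponential moment. The same is then true of $\|\mathcal K_v\|$, because $\mathcal K_v$ consists of at most $n+1$ segments of time lines and therefore $\|\mathcal K_v\|\le3|\mathcal K_v|+2(n+1)$.

A strong edge is open with conditional probability at least $1-C\delta$. Hence the event that all strong edges inside the given block are open has probability at least $1/C$. On this event $D=\mathcal K_v$ for $v$ in the block. Both the event and $\|D\|$ are increasing, so \eqref{block} follows from FKG.

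\medskip\noindent{\bf STEP 4.} We conclude by an induction in the style of Dobrushin \cite{Do}, based on a disagreement coupling \cite{BM}. For finite range lattice models, analyticity was derived from mixing in \cite{Ott}.

Let $h_v$ be complex fields with $|h_v|\le\alpha\le b$. For a set $\Gamma$ of vertices let $\PP_\Gamma$ be the measure $\PP_0$ of the induced subgraph, and put
$$
\Xi(\Gamma)=\EE_\Gamma\prod_{\mathcal K}\cosh\Big(\delta\sum_{v\in\mathcal K}h_v\Big),\qquad\Xi(\emptyset)=1 .
$$
This is the ratio of the Ising partition functions on $\Gamma$ with and without the fields. We claim that, if $\alpha$ is small, then for every nonempty $Q\subset\Gamma$ contained in one block,
\begin{equation}\label{ratio}
|\Xi(\Gamma)-\Xi(\Gamma\setminus Q)|\le\tfrac b2\,|\Xi(\Gamma\setminus Q)| .
\end{equation}
Assume this for all proper subsets of $\Gamma$. Removing one block at a time, we get
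$$|\Xi(\Gamma\setminus D)|\le e^{b\|D\|}|\Xi(\Gamma\setminus Q)|\qquad\text{for }Q\subset D\subset\Gamma .$$

The measure $\PP_{\Gamma\setminus Q}$ is $\PP_\Gamma$ conditioned on all edges touching $Q$ being closed. Sample the two measures edge by edge with common uniform variables, so that the configuration of $\PP_\Gamma$ is the larger one. At each step choose an edge with an endpoint already connected to $Q$ in the larger configuration. When no such edge is left, we have found the union $D$ of the clusters of the larger configuration which meet $Q$. All edges leaving $D$ are closed in both configurations, and both conditional laws on the remaining edges equal $\PP_{\Gamma\setminus D}$. In either configuration, the product over the clusters inside $D$ differs from $1$ by at most $e^{\alpha\|D\|}-1$. Therefore
\begin{align*}
|\Xi(\Gamma)-\Xi(\Gamma\setminus Q)|&\le2\,\EE_\Gamma\big[(e^{\alpha\|D\|}-1)\,|\Xi(\Gamma\setminus D)|\big]\\
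&\le\frac{2\alpha}b\,\EE_\Gamma\big[e^{2b\|D\|}\big]\,|\Xi(\Gamma\setminus Q)| .
\end{align*}
By monotonicity, \eqref{block} also bounds the last expectation. This proves \eqref{ratio} for small $\alpha$.

For the whole graph, \eqref{ratio} gives $|\Xi|\ge e^{-3bN|I|}$, and this bound survives the limit $\delta\to0$. Finally, decrease $r_1$ so that the fields coming from $h_i(\tau)$ and $\mu(\tau)$ add up to at most $\alpha/2$. \finpro

\subsection{End of the proof of Proposition \ref{prop-zero}}

We need a version of the two-constants theorem for profiles.

\begin{lem}\label{lem-two}
For every $\theta\in(0,1)$ there is $c_\theta>0$ with the following property. Let $f$ be holomorphic on the ball of profiles $|q-p|<r$. Suppose $|f|\le M_1$ on this ball and $|f|\le M_0\le M_1$ on its positive profiles. Then $|f(q)|\le M_0^{1-\theta}M_1^\theta$ for $|q-p|<c_\theta r$.
\end{lem}

\Proof Write $q-p=\sum_{l=1}^4i^lq_l$, where the $q_l$ have nonnegative components and $|q_l|\le|q-p|$. Choose $t\in(0,1)$ so small that, in the unit disc slit along $[0,1)$, the unit circle has harmonic measure at most $\theta$ seen from $it$. Put $c_\theta=t^4/4$. The function $z\mapsto f(p+\sum_l(z/t)^lq_l)$ is bounded by $M_1$ in the disc and by $M_0$ on the slit. At $z=it$ it equals $f(q)$. \finpro

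The following argument goes back to \cite{LP}. Let $q$ be positive with $|q-p|<r_1$, where $r_1=1/2$ if $h>0$. The Lee--Yang theorem \cite{LY} states that a ferromagnetic Ising partition function does not vanish if all fields have positive real part. Together with Hurwitz's theorem, it gives $Z_I(q_\zeta)\ne0$ for $\re\zeta>-h$. If $h=0$ we also have Lemma \ref{lem-small}. In both cases $Z_I(q_\zeta)\neq0$ for $\zeta$ in a fixed open rectangle $\mathcal R$ containing $[0,\zeta_1]$.

Let $\Phi$ map the unit disc conformally onto $\mathcal R$ with $\Phi(0)=\zeta_1$, and let $u_0=\Phi^{-1}(0)$. By Lemma \ref{lem-large} there is a constant $R>1$ such that, for all complex profiles with $|q-p|<r_1$ and small $u$,
\begin{equation}\label{taylor}
Z_I(q_{\Phi(u)})=\exp\sum_{n\ge0}c_n(q)u^n,\qquad |c_n(q)|\le CN|I|R^n,
\end{equation}
with holomorphic $c_n$. For positive $q$ the exponent extends to the whole unit disc, with real part at most $CN|I|$ by \eqref{Zcrude}. Carath\'eodory's inequality then gives $|c_n(q)|\le CN|I|$.

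Choose $\theta$ with $R^\theta|u_0|<1$. By Lemma \ref{lem-two}, $|c_n(q)|\le CN|I|R^{\theta n}$ for $|q-p|<c_\theta r_1$. For these $q$ the identity \eqref{taylor} extends to $u=u_0$, so $Z_I(q)\ne0$. The bound on $f_I$ in the ball of half this radius follows from \eqref{Zcrude} and the Borel--Carath\'eodory inequality. \finpro

\section{Adiabatic estimates in imaginary time}\label{sec-eucl}

Fix $0<\kappa<\min\{m,1\}$ and put $\nu=1-\kappa$.

\subsection{Estimation of the partition function}

\begin{lem}\label{lem-part}
There are $\rho>0$ and a holomorphic function $\widetilde E$ on $\mathcal B(p,4\rho)$, real at real points and bounded by $CN$, with the following property. If $q$ is a profile on an interval $I$ of length $L\ge1$, with $|q-p|\le2\rho$ and total variation $\mathcal V$, then for every $T\ge1$
\begin{equation}\label{part}
\Big|f_I(q)+\int_I\widetilde E(q(\tau))\,d\tau\Big|\le CN\big(L^\nu+\mathcal VT^\nu+LT^{\nu-1}\big).
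\end{equation}
\end{lem}

\Proof For an interval $I$ with $|I|\ge2$, with left half $I'$ and right half $I''$, put $R_I=f_I-f_{I'}-f_{I''}$. We first bound $R_I$ for positive profiles. Fix $\nu_0$ with $1-\min\{m,1\}<\nu_0<\nu$. Removing from \eqref{ising} the interaction between $I'$ and $I''$ changes $f_I$ by at most
$$CN\int_0^{|I|}\!\!\int_0^{|I|}\gamma(\tau+\tau')\,d\tau\,d\tau'\le CN|I|^{\nu_0}.$$
The two halves are then linked only by the continuity of the paths at the midpoint. Let $P'$ and $P''$ be the laws of the spins at the midpoint in the models on $I'$ and $I''$. The ratio of the modified partition function to $Z_{I'}Z_{I''}$ is
$$
2^N\sum_{\sigma\in\{\pm1\}^N}P'(\sigma)P''(\sigma)=\sum_{X\subset\{1,\dots,N\}}\Big\langle\prod_{i\in X}\sigma_i\Big\rangle_{P'}\Big\langle\prod_{i\in X}\sigma_i\Big\rangle_{P''}.
$$
By Griffiths' inequality this lies in $[1,2^N]$. So $|R_I|\le CN|I|^{\nu_0}$ on positive profiles. On complex profiles, $|R_I|\le CN|I|$ by Proposition \ref{prop-zero}. Lemma \ref{lem-two} with small $\theta$ now gives a $\rho>0$ such that
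\begin{equation}\label{R}
|R_I(q)|\le CN|I|^\nu\qquad\text{for }|q-p|<4\rho .
\end{equation}

For a constant profile $c$ and $\ell\ge1$, \eqref{R} shows that $-f_{[0,2^j\ell]}(c)/(2^j\ell)$ converges uniformly as $j\to\infty$. The limit $\widetilde E(c)$ is holomorphic and bounded by $CN$. It equals $E(c)$ for positive $c$, by \eqref{PF}. Hence it is independent of $\ell$ and real at real points. Writing $F_I(q)=f_I(q)+\int_I\widetilde E(q)$ and summing the geometric series, we get
\begin{equation}\label{Fc}
|F_I(c)|\le CN|I|^\nu .
\end{equation}

By Cauchy's estimates, the right sides of \eqref{R} and \eqref{Fc} also bound the Lipschitz constants of these functions on the ball of radius $2\rho$. Let $c_I$ be the value of $q$ at the left end of $I$, and put $D_I=F_I(q)-F_I(c_I)$. Then
$$
D_I-D_{I'}-D_{I''}=R_I(q)-R_I(c_I)+F_{I''}(c_{I''})-F_{I''}(c_I),
$$
which is at most $CN|I|^\nu\,{\rm osc}_Iq$ in modulus. For $1\le|I|<2$ we have $|D_I|\le CN\,{\rm osc}_Iq$ by Proposition \ref{prop-zero}. Bisect the given interval repeatedly until the lengths lie in $[1,2)$. The oscillations of $q$ on the intervals of length $\ell$ add up to at most $C\min\{\mathcal V,L/\ell\}$. Therefore
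$$
|F_I(q)|\le CN\Big(L^\nu+\sum_{\ell=2^{-j}L\ge1}\ell^\nu\min\{\mathcal V,L/\ell\}\Big).
$$
Splitting the sum at $\ell=T$ gives \eqref{part}. \finpro

\subsection{Estimation of the propagator}

\begin{prop}\label{prop-norm}
The function $\widetilde E$ is a holomorphic extension of $E$ to $\mathcal B(p,\rho)$. For all $T>0$ and all $q:[0,1]\to\mathcal B(p,\rho)$ with Lipschitz constant at most $\rho$,
\begin{equation}\label{norm}
\|\hG(T,q)\|\le\exp\{CN(1+T)^\nu\}.
\end{equation}
In particular, $p$ is a regular point of the enlarged model.
\end{prop}

\Proof Consider the vectors $\Psi=G_{I_0}(q_0)\,e^{\sum_ia_i^*(u_i)}\Omega$. Here $q_0$ is a real piecewise constant profile in $\mathcal B(p,\rho)$ on a bounded, possibly trivial, interval $I_0$, and the $u_i$ range over a small ball of $L^2(\R^3)$. The closed span of these vectors is invariant under $e^{-\tau H(c)}$ for all real $c\in\mathcal B(p,\rho)$. It therefore reduces these Hamiltonians, and their differences $\sigma_i^z$. It also contains the spin part of $\Omega$ tensored with any vector of the reservoirs. So it is the whole Hilbert space.

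Let $G=G(T,q)$ and fix such a $\Psi$. By (a), $\langle\Psi,(G^*G)^n\Psi\rangle$ is the expectation, in the exponential vector, of a propagator $G_{[0,L]}(q_n)$. The profile $q_n$ consists of $q_0$, then $n$ copies of $q(\cdot/T)$ alternating with $n$ copies of its reversed complex conjugate, then the reverse of $q_0$. Thus $L=2nT+O(1)$ as $n\to\infty$.

In Wick's theorem the exponential vectors produce a bounded prefactor and shift $\phi_i$ at time $\tau$ by
$$
\xi_i(\tau)=\langle g,e^{-\tau\omega}u_i\rangle+\langle u_i,e^{-(L-\tau)\omega}g\rangle .
$$
The supremum and the total variation of $\xi_i$ are at most $2\|g\|\|u_i\|$, and $\int_0^L|\xi_i|=o(n)$. Hence
$$\langle\Psi,(G^*G)^n\Psi\rangle=e^{o(n)}\,|Z_{[0,L]}(\tilde q_n)|,$$
where $\tilde q_n$ is $q_n$ with $h_i$ replaced by $h_i-\lambda\xi_i$. For small $u_i$ we have $|\tilde q_n-p|\le2\rho$. The total variation of $\tilde q_n$ is at most $Cn+O(1)$, and
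$$\int_0^L\widetilde E(\tilde q_n)\,d\tau=2nT\re\int_0^1\widetilde E(q)\,dx+o(n).$$
Lemma \ref{lem-part}, with $1+T$ in place of $T$, gives
$$
\limsup_{n\to\infty}\frac1{2n}\log\langle\Psi,(G^*G)^n\Psi\rangle\le-T\re\int_0^1\widetilde E(q)\,dx+CN(1+T)^\nu .
$$
The operator $G^*G$ is self-adjoint and the vectors $\Psi$ are total. By the spectral theorem, the right side bounds $\log\|G\|$.

For a real constant $c$ we have $|Z_{[0,T]}(c)|\le\|e^{-TH(c)}\|=e^{-TE(c)}$. The bound just proved and \eqref{Fc} then force $E(c)=\widetilde E(c)$. This proves \eqref{norm}. Applied to constant complex $q$ with $T\to\infty$, it implies \eqref{regular}. \finpro

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{sec-end}

\subsection{The two-level system}

Near a regular point $E$ is real analytic. Conversely, suppose that $E$ is differentiable near $p_0=(H_S,B,\lambda)$ and that $B$ has distinct eigenvalues. For complex $p$ near $p_0$ we diagonalize $B$ by a matrix depending holomorphically on $p$. Then $H(p)$ is similar to
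$$
e_0-h\sigma^z-u\sigma^+-u'\sigma^-+(\lambda_1\sigma^z+\mu)\phi+H_R ,
$$
with coefficients holomorphic in $p$. We can arrange that $u=u'\ge0$ and $\lambda_1\ge0$ at $p_0$. If $uu'\ne0$, a diagonal similarity replaces both $u$ and $u'$ by $\Delta=\sqrt{uu'}$. If $uu'=0$, the operator is triangular. In both cases
\begin{equation}\label{spec}
\spec H(p)\subset e_0+\spec H(\Delta,h,\lambda_1,\mu),
\end{equation}
where the operator on the right is the enlarged model \eqref{model2} with $N=1$. For real $p$, the numbers $e_0,h,\Delta,\lambda_1,\mu$ are real and \eqref{spec} is an equality.

Let $\mu_0$ be the value of $\mu$ at $p_0$. If $g/\omega\in L^2$, the Weyl transformation $a\to a-\mu_0g/\omega$ maps $H(\Delta,h,\lambda_1,\mu)$ to
\begin{equation}\label{shift}
H(\Delta,\;h+2\Lambda\mu_0\lambda_1,\;\lambda_1,\;\mu-\mu_0)-\Lambda\mu_0(2\mu-\mu_0).
\end{equation}
So the semigroups generated by these two operators have equal norms. This remains true for general $g$: replace $g$ by $g1_{\{\omega>x\}}$ and let $x\to0$, using that the Dyson series converge in norm. Hence the real parts of the two spectra have the same infimum.

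At $p_0$, the parameters in \eqref{shift} are $p_*=(\Delta,h+2\Lambda\mu_0\lambda_1,\lambda_1)$, with $\mu=0$. Every real point near $p_*$ arises in the same way from a real point near $p_0$, and a change of $h$ in one is the same change of $h$ in the other. The differentiability of $E$ near $p_0$ therefore gives $p_*\notin\mathcal C$. By Proposition \ref{prop-norm}, $p_*$ is regular for the enlarged model.

The ground state energy of that model is even in $\Delta$. So its holomorphic extension is a holomorphic function of $\Delta^2=uu'$, also when $\Delta=0$ at $p_0$. Through \eqref{spec} and \eqref{shift} it provides a holomorphic extension of $E$ near $p_0$ which satisfies \eqref{regular}. The last assertion of Theorem \ref{thm2} follows from Theorem \ref{thm1}. \finpro

\subsection{The dissipative Ising model}

(i) Cover the closure of the curve by finitely many of the balls $\mathcal B(p,\rho/2)$ given by Proposition \ref{prop-norm}. For $\eps\le1$ we have $(1+T)^\nu\le2\eps^{-\nu}+\eps^\kappa T$. So all points of the closure are stable, with a common radius independent of $N$ and $\eps$, and with
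$$A=CN\eps^{-\nu},\qquad\eta=CN\eps^\kappa .$$
Since $\eta+\eps A\le CN\eps^\kappa$, the claim follows from Proposition \ref{prop-real}.

\medskip\noindent(ii) By Cauchy's estimates, $|\partial_h^2E|\le CN$ near the curve. Take the expectation in $\psi(t)$ of the inequality $H(p_x)\ge E(p_x)$, where $p_x$ is $p(t)$ with a small real $x$ added to $h$. This gives
$$
x\Big(\sum_i\langle\psi(t),\sigma_i^z\psi(t)\rangle-N\mathsf m(t)\Big)\le W(t)+CNx^2 .
$$
The bracket is at most $2N$ in modulus. Choose $x$ equal to a small fixed multiple of the bracket divided by $N$, and use (i).

\medskip\noindent(iii) Let $\alpha_i(t,k)=\langle\psi(t),a_i(k)\psi(t)\rangle$ and $M_i(t)=\lambda(t)\langle\psi(t),\sigma_i^z\psi(t)\rangle$. Since $\psi(t)\in D(H_0)$,
$$
\beta_i=\sqrt\omega\,\alpha_i+M_i\,g/\sqrt\omega\in L^2(\R^3).
$$
Displacing the $i$-th reservoir by a Weyl operator, $a_i\to a_i+u_i$, changes the mean energy by $\|\sqrt\omega u_i\|^2+2\re\langle\sqrt\omega u_i,\beta_i\rangle$. The infimum over $u_i\in D(\omega)$ is $-\|\beta_i\|^2$. The energy cannot drop below $E$, so
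\begin{equation}\label{low}
W(t)\ge\sum_i\|\beta_i(t)\|^2\ge N\|\beta(t)\|^2,\qquad\beta=\frac1N\sum_i\beta_i .
\end{equation}

Put $M_\eps=N^{-1}\sum_iM_i$. The Heisenberg equation $i\eps\partial_t\alpha_i=\omega\alpha_i+M_ig$ integrates to
$$
e^{i\omega/\eps}\beta(1)-\beta(0)=\frac g{\sqrt\omega}\int_0^1e^{i\omega t/\eps}M_\eps'(t)\,dt .
$$
By \eqref{low}, $\|\beta(0)\|^2=o(\eps^m)$. With the substitution $\omega=\eps k$, the squared norm of the right side is
$$
\eps^m\int_0^\infty\frac{\mathcal J(\eps k)}{(\eps k)^m}\,k^{m-1}\Big|\int_0^1e^{ikt}M_\eps'(t)\,dt\Big|^2dk .
$$
By (ii), $M_\eps\to\lambda\mathsf m$ uniformly on $[0,1]$. An integration by parts shows that the inner integral converges for each $k$ to the one in \eqref{main3}. Fatou's lemma and \eqref{low} give \eqref{main3}. Its right side is positive unless $\lambda\mathsf m$ is constant. As (i) holds for every $\kappa<m$, we conclude that $W(1)=N\eps^{m+o(1)}$. \finpro

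\begin{thebibliography}{99}\small

\bibitem{AHH} A. Arai, M. Hirokawa, F. Hiroshima, On the absence of eigenvectors of Hamiltonians in a class of massless quantum field models without infrared cutoff, J. Funct. Anal. 168 (1999).
\bibitem{AE} J.E. Avron, A. Elgart, Adiabatic theorem without a gap condition, Commun. Math. Phys. 203 (1999).
\bibitem{AFGG} J.E. Avron, M. Fraas, G.M. Graf, P. Grech, Landau--Zener tunneling for dephasing Lindblad evolutions, Commun. Math. Phys. 305 (2011).
\bibitem{BDF} S. Bachmann, W. De Roeck, M. Fraas, The adiabatic theorem and linear response theory for extended quantum systems, Commun. Math. Phys. 361 (2018).
\bibitem{BM} J. van den Berg, C. Maes, Disagreement percolation in the study of Markov fields, Ann. Probab. 22 (1994).
\bibitem{BHKP} V. Betz, B. Hinrichs, M.N. Kraft, S. Polzer, On the Ising phase transition in the infrared-divergent spin boson model, arXiv:2501.19362.
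\bibitem{BGLW} S. Bravyi, D. Gosset, Y. Liu, B. Wong, Efficient quantum algorithm for Heisenberg spin systems, arXiv:2607.14401.
\bibitem{Do} R.L. Dobrushin, Estimates of semi-invariants for the Ising model at low temperatures, Amer. Math. Soc. Transl. Ser. 2, 177 (1996).
\bibitem{DRT} H. Duminil-Copin, A. Raoufi, V. Tassion, Sharp phase transition for the random-cluster and Potts models via decision trees, Ann. of Math. 189 (2019).
\bibitem{FH} M. Fraas, L. H\"anggli, On Landau--Zener transitions for dephasing Lindbladians, Ann. Henri Poincar\'e 18 (2017).
\bibitem{GLMP} R.L. Greenblatt, M. Lange, G. Marcelli, M. Porta, Adiabatic evolution of low-temperature many-body systems, Commun. Math. Phys. 405 (2024).
\bibitem{Gr} G. Grimmett, \emph{The Random-Cluster Model}, Springer, 2006.
\bibitem{HHS} D. Hasler, B. Hinrichs, O. Siebert, FKN formula and ground state energy for the spin boson model with external magnetic field, Ann. Henri Poincar\'e 23 (2022).
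\bibitem{HT} J. Henheik, S. Teufel, Adiabatic theorem in the thermodynamic limit: systems with a gap in the bulk, Forum Math. Sigma 10 (2022).
\bibitem{Hu} T. Hutchcroft, New critical exponent inequalities for percolation and the random cluster model, Probab. Math. Phys. 1 (2020).
\bibitem{JM} A. Joye, M. Merkli, The adiabatic Wigner--Weisskopf model, J. Stat. Phys. 190 (2023).
\bibitem{JMS} A. Joye, M. Merkli, D. Spehner, Adiabatic transitions in a two-level system coupled to a free Boson reservoir, Ann. Henri Poincar\'e 21 (2020).
\bibitem{JP} A. Joye, C.-E. Pfister, Exponentially small adiabatic invariant for the Schr\"odinger equation, Commun. Math. Phys. 140 (1991).
\bibitem{Ka} T. Kato, On the adiabatic theorem of quantum mechanics, J. Phys. Soc. Japan 5 (1950).
\bibitem{LP} J.L. Lebowitz, O. Penrose, Analytic and clustering properties of thermodynamic functions and distribution functions for classical lattice and continuum systems, Commun. Math. Phys. 11 (1968).
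\bibitem{LY} T.D. Lee, C.N. Yang, Statistical theory of equations of state and phase transitions II, Phys. Rev. 87 (1952).
\bibitem{Le} A.J. Leggett et al., Dynamics of the dissipative two-state system, Rev. Mod. Phys. 59 (1987).
\bibitem{Ne} G. Nenciu, Linear adiabatic theory. Exponential estimates, Commun. Math. Phys. 152 (1993).
\bibitem{Ott} S. Ott, Weak mixing and analyticity of the pressure in the Ising model, Commun. Math. Phys. 377 (2020).
\bibitem{PU} S. Poghosyan, D. Ueltschi, Abstract cluster expansion with applications to statistical mechanical systems, J. Math. Phys. 50 (2009).
\bibitem{RT} C. Rayudu, J. Takahashi, Spectral gap of Lee--Yang Hamiltonians, arXiv:2607.10765.
\bibitem{Sp} H. Spohn, Ground state(s) of the spin-boson Hamiltonian, Commun. Math. Phys. 123 (1989).
\bibitem{SD} H. Spohn, R. D\"umcke, Quantum tunneling with dissipation and the Ising model over $\R$, J. Stat. Phys. 41 (1985).
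\bibitem{St} E.M. Stein, Interpolation of linear operators, Trans. Amer. Math. Soc. 83 (1956).
\bibitem{Te} S. Teufel, A note on the adiabatic theorem without gap condition, Lett. Math. Phys. 58 (2001).
\bibitem{WS} M. Wubs, K. Saito, S. Kohler, P. H\"anggi, Y. Kayanuma, Gauging a quantum heat bath with dissipative Landau--Zener transitions, Phys. Rev. Lett. 97 (2006).

\end{thebibliography}

\end{document}
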